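\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\La}{\Lambda}
\newcommand{\we}{\wedge}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Mild sets of primes and strongly free Koch relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for quadratic Lie relations of Koch type to be
strongly free. For odd $p$ and any finite set $S$ of primes congruent to $1$ modulo $p$, it
decides from the linking numbers whether the Galois group $G_S(p)$ is quadratically mild.
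Such a criterion was known for four primes. This answers two questions of Bush and Labute for
relations of Koch type. We also find the asymptotic density of the sets $S$ for which the
condition fails.
\end{abstract}
\maketitle

\bigskip

\centerline{\sc Introduction}

\medskip

Let $p$ be an odd prime and let $S=\{q_1,\ldots,q_n\}$ be a set of primes congruent to $1$ modulo
$p$. Our subject is the Galois group $G_S(p)$ of the maximal $p$-extension of $\Q$ unramified
outside $S$. Choose primitive roots $g_j$ modulo $q_j$. The {\it linking numbers}
$\ell_{ij}\in\F_p$ are defined by $q_i\equiv g_j^{-\ell_{ij}}$ modulo $q_j$, up to $p$-th powers,
and $\ell_{ii}=0$. By a theorem of Koch \cite{K}, the group $G_S(p)$ has a presentation with $n$
generators and $n$ relations, whose quadratic parts are
\begin{equation}\label{koch}
\rho_i=[\xi_i,\eta_i],\qquad \eta_i=\sum_{j=1}^n\ell_{ij}\xi_j .
\end{equation}

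More generally, let $\xi_1,\ldots,\xi_n$ be a basis of a vector space $V$ over a field $k$, and
identify $a\we b\in\La^2V$ with $[a,b]=ab-ba$ in the tensor algebra $T(V)$. A {\it Koch sequence}
is a sequence $\rho_1,\ldots,\rho_m$ of the form \eqref{koch} with $m\le n$, $\ell_{ij}\in k$ and
$\ell_{ii}=0$. A sequence $\rho_1,\ldots,\rho_m\in\La^2V$ is {\it strongly free} (see \cite{A1})
if the algebra $B=T(V)/(\rho_1,\ldots,\rho_m)$ has Hilbert series
$$H_B(t)=(1-nt+mt^2)^{-1}.$$
We call $G_S(p)$ {\it quadratically mild} if its Koch sequence is strongly free. Labute \cite{L}
proved that such a group has cohomological dimension $2$ and computed its graded Lie algebra.
In this way he found the first sets $S$ as above with $\operatorname{cd}G_S(p)=2$.

Several sufficient conditions for strong freeness are available: Anick's theorem on connected
linking diagrams \cite{A2}, Labute's non-singular circuits \cite{L}, and Schmidt's cup product
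criterion \cite{S}. Conditions of this kind are typically met by adding suitable primes to $S$.
The recent paper \cite{FHL} reaches cohomological dimension $2$ by adding two primes. For a
{\it given} set $S$, an exact criterion was found by Bush and Labute \cite{BL} in the case $n=4$.
They asked for an algorithm deciding strong freeness of $n$ quadratic Lie polynomials in $n$
variables. They also asked whether it suffices to know $H_B$ modulo $t^c$ for some $c$ depending
only on $n$, and whether one can take $c=5$ (\cite{BL}, Sec.~3, Questions (A) and (D)). We answer
these questions for Koch sequences, and hence for all the groups $G_S(p)$.

The statement needs two definitions. Let $R$ be the span of the $\rho_i$. An {\it axis} of $R$ is
a two-dimensional subspace $E\sub V$ such that $\La^2E\sub R$ and for every $e\in E$ there is
$v\notin E$ with $e\we v\in R$. Thus, $E$ is commutative in $B$, and each of its elements
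commutes with some vector outside $E$.

Next, draw an arrow $i\to j$ whenever $\ell_{ij}\ne0$. A nonempty subset of $\{1,\ldots,m\}$ is
{\it closed} if no arrow leaves it. Minimal closed subsets are called {\it terminal components}.
Let $x_1,\ldots,x_n$ be indeterminates. We will see that for a terminal component $T$ the system
\begin{equation}\label{system}
\sum_{i\in T}\lambda_ix_i\ell_{ij}=\lambda_j\sum_{h\in T}\ell_{jh}x_h,\qquad j\in T,
\end{equation}
has a nonzero solution $(\lambda_i)_{i\in T}$ over $k(x)=k(x_1,\ldots,x_n)$, unique up to a factor.
Set $r_T=\sum_{i\in T}\lambda_i\rho_i$.

\begin{thm}\label{main}
Let $\rho_1,\ldots,\rho_m$ be a Koch sequence in $n\ge2$ variables over a field $k$ of
characteristic $\ne2$. The following conditions are equivalent:

\noindent
(a) the sequence is strongly free;

\noindent
(b) $H_B(t)\equiv(1-nt+mt^2)^{-1}$ modulo $t^{n+1}$;

\noindent
(c) the $\rho_i$ are linearly independent and $R\otimes\bar k$ has no axis;

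\noindent
(d) for every terminal component $T$, the elements $\rho_i\we r_T\in\La^4V\otimes k(x)$, $i\in T$,
are linearly independent over $k$.
\end{thm}

\begin{cor}\label{maincor}
The group $G_S(p)$ is quadratically mild if and only if the linking numbers of $S$ satisfy
condition (d). In this case it has cohomological dimension $2$.
\end{cor}

To check (d) one solves two linear systems for each $T$, both in $|T|$ unknowns. Condition (b)
says that $c=n+1$ works. For $3\le n\le p$ no smaller value works over $\F_p$ (see the final
remarks), so $c=5$ is not enough in general.

If a row of the matrix $(\ell_{ij})$ vanishes then $G_S(p)$ is obviously not quadratically mild.
For large $S$ this accounts for almost all failures. Let $\delta_n$ be the density of the tuples
$(q_1,\ldots,q_n)$ for which $G_S(p)$ is not quadratically mild. Here density is understood as an
iterated average over primes congruent to $1$ modulo $p$: first over $q_n$, then over $q_{n-1}$,
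and so on.

\begin{thm}\label{density}
For fixed odd $p$ one has $\delta_n=np^{1-n}+O(n^3p^{-2n})$.
\end{thm}

Section \ref{gen-sec} collects general tools for proving and disproving strong freeness.
In section \ref{main-sec} we regard the $\rho_i$ as lines in $\P(V)$ and prove Theorem \ref{main}
by projecting repeatedly from points on these lines. Theorem \ref{density} is deduced at the end
of that section.

\medskip

\noindent
{\it Conventions}. Conditions (a)--(d) are not affected by extension of scalars. So, except in the
proof of Theorem \ref{density} and in the final remarks, $k$ is algebraically closed of
characteristic $\ne2$. A {\it plane} is a two-dimensional vector subspace. Contraction with
$x\in V^*$ is given by $\iota_x(a\we b)=x(a)b-x(b)a$. The {\it support} of $\rho\in\La^2V$ is the
subspace $\{\iota_x\rho\ |\ x\in V^*\}$, and its dimension is the {\it rank} of $\rho$.
Bivectors of rank $2$ are called {\it decomposable}. Such a bivector lies in $U\we V$ exactly when
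its support meets $U$ nontrivially. A subspace of $\La^2V$ is called strongly free if its bases are.

\section{General criteria of strong freeness}\label{gen-sec}

Let $\rho_1,\ldots,\rho_m\in\La^2V$ be arbitrary, with span $R$. The algebra $B$ is the enveloping
algebra of the Lie algebra $L$ with the same presentation. There is an exact sequence of left
$B$-modules
\begin{equation}\label{complex}
0\to K\to B(-2)^m\stackrel{\partial}{\longrightarrow}B\otimes V\to B\to k\to0,
\end{equation}
where $\partial$ sends the $i$-th basis vector to $\rho_i\in B_1\otimes V$. It gives
\begin{equation}\label{euler}
(1-nt+mt^2)H_B=1+H_K .
\end{equation}
In particular, strong freeness means that $K=0$.

\medskip

\noindent
{\bf Sufficient conditions.}

\medskip

The first two lemmas are known. The first is the cup product criterion of Labute and Schmidt
(\cite{L}, \cite{S}). We prove it with a Koszul filtration \cite{CTV}, used in the following form
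(\cite{P}, Sec.~1). Let $A$ be a connected graded algebra with a finite family of homogeneous left
ideals that includes $A_+$. Suppose that for each nonzero member $J$ there are members
$J'\subsetneq J$ and $J''$ with $J/J'\simeq (A/J'')(-1)$. Then $A$ is Koszul.

\begin{lem}\label{cup}
If $R\sub U\we V$ and $R\cap\La^2U=0$ for some subspace $U\sub V$, then $R$ is strongly free.
\end{lem}

\begin{proof}
Let $A=\La(V^*)/(R^\perp)$ be the quadratic dual of $B$ and let $P=U^\perp\sub A_1$. The
assumptions say that $P\cdot P=0$ and $P\cdot A_1=A_2$. Hence $A_3=0$. Take a basis
$y_1,y_2,\ldots$ of $P$ and put $J_i=(y_1,\ldots,y_i)$. The colon ideal $J_{i-1}:y_i$ contains $P$,
hence $A_2$. So it is generated by a subspace $Q_i$ with $P\sub Q_i\sub A_1$, and
$J_i/J_{i-1}\simeq (A/(Q_i))(-1)$. If $P\sub Q\sub Q'\sub A_1$ and $\dim Q'/Q=1$, then
$(Q')/(Q)\simeq k(-1)$. Thus the ideals $J_i$, together with the ideals generated by the members of
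complete flags from $P$ to each $Q_i$ and to $A_1$, form a family as above. Therefore $A$ is Koszul
and $H_B(t)=H_A(-t)^{-1}$.
\end{proof}

For example, a set of distinct monomials $\xi_i\we\xi_j$ forming a bipartite graph is strongly
free: take for $U$ the span of one side. Given integer weights on a basis of $V$, the
{\it initial form} of a bivector is its component of highest weight.

\begin{lem}\label{initial} {\rm (cf.\ \cite{A1})}
If the initial forms of $\rho_1,\ldots,\rho_m$ are strongly free, then so are
$\rho_1,\ldots,\rho_m$.
\end{lem}

\begin{proof}
Passing to the initial ideal shows that $H_B\le(1-nt+mt^2)^{-1}$ coefficientwise. The right-hand
side has nonnegative coefficients, so \eqref{euler} gives the opposite inequality.
\end{proof}

The next lemma is a form of the Freiheitssatz.

\begin{lem}\label{reduction}
Let $W\sub V$ be a subspace with $\rho_1,\ldots,\rho_s\in\La^2W$. Assume that for some nonzero
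$x\in V^*$ the vectors $\iota_x\rho_{s+1},\ldots,\iota_x\rho_m$ are linearly independent modulo
$W$. If $\rho_1,\ldots,\rho_s$ is strongly free in $T(W)$, then $\rho_1,\ldots,\rho_m$ is strongly
free.
\end{lem}

\begin{proof}
Extend $x$ to a Lie homomorphism $L\to k$ with kernel $L'$, and choose $u\in V$ with $x(u)=1$.
Then $B=\bigoplus_jU(L')u^j$. If $b\in B$ has degree $\le N$ in $u$, with coefficient $b_N$ at
$u^N$, then for $v\in V$ the product $bv$ has degree $\le N+1$, with coefficient $x(v)b_N$ at
$u^{N+1}$. So the map $B^{m-s}\to B\otimes V/W$ induced by $\partial$ acts on leading coefficients
through the vectors $\iota_x\rho_i$, $i>s$. Hence it is injective. It now follows from
\eqref{complex} that
$$0\to K\to B^s\to B\otimes W\to B$$
is exact.

Let $C\sub B$ be the subalgebra generated by $W$. It is the enveloping algebra of a Lie subalgebra
of $L$, so $B$ is a free right $C$-module. Consequently, $C^s\to C\otimes W\to C$ is exact, and
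$K=B\otimes_CK_C$, where $K_C$ is the kernel of the first arrow. Write $C=T(W)/I$. Exactness means
that $I=\sum_{i\le s}T(W)\rho_i+IW$, so $I=(\rho_1,\ldots,\rho_s)$ by induction on the degree.
Thus $K_C=0$ by assumption, and $K=0$.
\end{proof}

For Koch sequences the hypothesis of this lemma can be read off from the arrows.

\begin{lem}\label{laplace}
Let $\rho_1,\ldots,\rho_m$ be a Koch sequence, and let $N\sub\{1,\ldots,m\}$ contain no closed
subset. Then for general $x\in V^*$ the vectors $\iota_x\rho_i$, $i\in N$, are linearly independent
modulo $\lan\xi_j\ |\ j\notin N\ran$.
\end{lem}

\begin{proof}
Put $x_j=x(\xi_j)$. Then
\begin{equation}\label{contraction}
\iota_x\rho_i=x_i\sum_j\ell_{ij}\xi_j-\Bigl(\sum_j\ell_{ij}x_j\Bigr)\xi_i .
\end{equation}
From every $i\in N$ some directed path leaves $N$. Let $d(i)$ be the length of a shortest one, and
put $d(j)=0$ for $j\notin N$. In the $N\times N$ matrix of coefficients of \eqref{contraction},
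substitute $x_j=\varepsilon^{d(j)}y_j$ and divide the $i$-th row by $\varepsilon^{d(i)-1}$. At
$\varepsilon=0$ we get a diagonal matrix with entries $-\sum_{d(j)=d(i)-1}\ell_{ij}y_j$. These are
nonzero polynomials, so the determinant does not vanish identically.
\end{proof}

\noindent
{\bf An obstruction.}

\begin{lem}\label{axis}
(a) If $R$ has an axis, then $K$ has a nonzero element of degree $\le n$.

\noindent
(b) Let $E\sub W\sub V$, where $E$ is a plane. If there is a subspace $R_0\sub R$ with
$\La^2E\sub R_0\sub E\we W$ and $\dim R_0=\dim W$, then $E$ is an axis of $R$.
\end{lem}

\begin{proof}
(a) We may assume that the $\rho_i$ are linearly independent, so that $B(-2)^m=B\otimes R$. Let $E$
be an axis. Choose $r_1,\ldots,r_s\in R$ lifting a basis of
$$(R\cap(E\we V))/\La^2E\sub E\otimes V/E .$$
This basis gives an $s\times(n-2)$ matrix of linear forms on $E^*$. By the definition of an axis,
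its rows become linearly dependent at every point of $E^*$. By Cramer's rule they satisfy a
nontrivial relation with homogeneous coefficients $f_i\in\Sym E$ of degree $\le n-2$.

Since $E$ is an abelian subalgebra of $L$, the algebra $B$ contains $\Sym E$ and is free over it.
The element $z=\sum f_i\otimes r_i$ satisfies $\partial z\in\ker(B\otimes E\to B)$. The Koszul
complex of $\Sym E$ shows that this kernel is $\partial(B\otimes\La^2E)$. So $z$ can be corrected by
an element of $B\otimes\La^2E$ to give a nonzero element of $K$ of degree $\le n$.

(b) For nonzero $e\in E$ the map $R_0/\La^2E\to(E/ke)\otimes(W/E)$ has a nonzero kernel by a
dimension count. A nonzero element of this kernel is represented by $e\we v\in R_0$ with
$v\notin E$.
\end{proof}

\section{Strongly free Koch sequences}\label{main-sec}

Let $\dim V=n\ge2$. By a {\it circuit} we mean a sequence of $n$ decomposable bivectors
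$\rho_1,\ldots,\rho_n\in\La^2V$ whose supports $\Pi_i$ satisfy
$$\dim\sum_{i\in I}\Pi_i\ge|I|+1\quad\text{for}\quad 0<|I|<n .$$
For example, a terminal component $T$ with $|T|\ge2$ gives a circuit in
$V_T=\lan\xi_i\ |\ i\in T\ran$, since no proper subset of $T$ is closed.

We will use Rado's theorem \cite{R}: if any $j$ members of a finite family of subspaces span a space
of dimension $\ge j$, then one can choose linearly independent vectors, one from each member.
It shows that a circuit is a Koch sequence in a suitable basis, with no proper closed subsets.
The vectors $\iota_x\rho_i$ lie in $\ker x$. By Lemma \ref{laplace} they span $\ker x$ for all $x$ in
a dense open set $\Omega\sub V^*\setminus\{0\}$, which we take as large as possible. (This is an
instance of the theorem on generic hyperplane sections in \cite{Lo}.) So for $x\in\Omega$ there is a
nontrivial relation $\sum\lambda_i\iota_x\rho_i=0$, unique up to a factor. Put
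$$r(x)=\sum\lambda_i\rho_i\in\La^2(\ker x).$$
By \eqref{contraction}, for a terminal component this relation is the system \eqref{system}, and
$r_T$ is the value of $r(x)$ at the generic point.

The maximal rank of $r(x)$ on $\Omega$ will be called the {\it type} of the circuit. It is attained
for general $x$. The type is $0$ exactly when the $\rho_i$ are linearly dependent. Otherwise $r(x)$
spans the kernel of $\iota_x$ on $R$. Theorem \ref{main} will follow from the next result.

\begin{thm}\label{circuit}
(a) A circuit of type $\ge4$ is strongly free.

\noindent
(b) A circuit of type $2$ either is strongly free, or has an axis $E$ such that
$r(x)\in E\we V$ for all $x\in\Omega$.
\end{thm}

Call a nonzero subspace $R\sub\La^2V$ {\it primitive} if it is spanned by decomposable bivectors,
$\dim R=\dim V$, and $\dim(R\cap\La^2W)<\dim W$ for every nonzero proper subspace $W\sub V$.

\begin{lem}\label{core}
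Consider a circuit of type $\ge2$. Let $R_0$ be the span of the bivectors $r(x)$, $x\in\Omega$, and
let $V_0$ be the sum of their supports.

\noindent
(a) For every nonzero subspace $W\sub V$ one has $\dim(R\cap\La^2W)\le\dim W$. Equality implies
$V_0\sub W$.

\noindent
(b) If the type is $2$, then $R_0=R\cap\La^2V_0$, and $R_0$ is primitive in $\La^2V_0$.
If moreover $R_0$ is strongly free, then so is $R$.
\end{lem}

\begin{proof}
(a) For general $x$ the map $\iota_x$ sends $R\cap\La^2W$ to the hyperplane $W\cap\ker x$ of $W$,
and its kernel is contained in $k\,r(x)$. This gives the inequality. In the case of equality we have
$r(x)\in\La^2W$ for general $x$, hence for all $x\in\Omega$.

(b) Choose a basis of $R_0$ consisting of decomposable bivectors. By (a) and Rado's theorem it is a
Koch sequence in $V_0$. Since $\iota_x$ is not injective on $R_0$ for general $x$, Lemma
\ref{laplace} shows that this sequence has a closed subset $T$. The subspace $V_T\sub V_0$ gives
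equality in (a), so $V_T=V_0$. Thus $\dim R_0\ge\dim V_0$, and the first two assertions follow from
(a).

For general $x$ we now have $\iota_xR_0=V_0\cap\ker x$. So if $\rho\in R$ and $\iota_x\rho\in V_0$,
then $\rho\in R_0+k\,r(x)=R_0$. Hence $\iota_x$ embeds $R/R_0$ into $V/V_0$, and Lemma
\ref{reduction} applies.
\end{proof}

In the next two lemmas we establish the following alternative for certain primitive subspaces:

\smallskip

\noindent
$(\ast)$ {\it either $R$ is strongly free, or $R\sub E\we V$ for some plane $E\sub V$.}

\begin{lem}\label{small}
If $R$ is primitive and $\dim V\le5$, then $(\ast)$ holds.
\end{lem}

\begin{proof}
Necessarily $\dim V\ge3$. If $\dim V=3$, then $\La^2V=E\we V$ for any plane $E$.

Let $\dim V=4$. The wedge product is a nondegenerate symmetric form on $\La^2V$, and its nonzero
isotropic vectors are the decomposable ones. If its restriction to $R$ has a nonzero vector $\sigma$
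in the radical, then $\sigma$ is decomposable, say with support $E$, and $R\sub\sigma^\perp=E\we V$.
Otherwise the orthogonal complement of $R$ is $\La^2E\oplus\La^2E'$ with $V=E\oplus E'$. Then
$R=E\we E'$ is strongly free by Lemma \ref{cup}.

Let $\dim V=5$ and assume that $(\ast)$ fails. We will reach a contradiction in three steps.

\smallskip

{\it Step 1}. Consider the scheme
$$X=\Gr(2,V^*)\cap\P(R^\perp)\sub\P(\La^2V^*).$$
It is a section by $\P^4\sub\P^9$ of a smooth sixfold of degree $5$. So it is nonempty, has no
isolated points, and is cut out by quadrics in $\P^4$. Its points are the planes $U^\perp$, where
$\dim U=3$ and $R\sub U\we V$. The affine tangent space to the Grassmannian at $U^\perp$ has
annihilator $\La^2U$. Hence the intersection is transversal at $U^\perp$ exactly when
$R\cap\La^2U=0$. By Lemma \ref{cup} this never happens.

We claim that $X$ contains a line. If $X$ is a curve, then it has degree $5$ and all its components
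have multiplicity $\ge2$. So the reduced components have degree $\le2$, and they cannot all be conics
because $5$ is odd. Now let $X$ have an irreducible component $Y$ of dimension $\ge2$. If $Y$ has
codimension $\le1$ in its linear span, then it is a linear space or a quadric. Otherwise $Y$ is a
nondegenerate surface in $\P^4$, and it lies on two distinct irreducible quadrics. Then $Y$ is a
cubic scroll (possibly a cone) or a complete intersection of two quadrics. All these varieties
contain lines, which proves the claim.

\smallskip

{\it Step 2}. A line in $X$ consists of all $U^\perp$ with $E\sub U\sub W$, for some plane $E$ and
some hyperplane $W$. Intersecting the spaces $U\we V$ we get
$$R\sub E\we V+\La^2W .$$
If a decomposable element of $R$ is not in $E\we V$, then its support projects onto $W/E$, so the
element lies in $\La^2W$. Since $R\not\sub E\we V$, such an element $\tau$ exists. If $F$ is its
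support, then $W=E\oplus F$.

Put $R_W=R\cap\La^2W$. We have $\dim R_W\le3$ by primitivity, and $R/R_W$ embeds into the
two-dimensional space $E\otimes V/W$. Therefore
$$R/R_W\simeq E\otimes V/W,\qquad R_W=k\tau\oplus R_1,$$
where $R_1=R\cap(E\we W)$ has dimension $2$.

\smallskip

{\it Step 3}. We show that $R$ has a basis whose initial forms are the edges of a bipartite graph.
By Lemmas \ref{cup} and \ref{initial}, this contradicts our assumption.

Suppose first that $\La^2E\not\sub R$, so that $R_1$ embeds into $E\otimes W/E\simeq E\otimes F$.
For each nonzero $w\in F$ we have $R\cap\La^2(E+kw)\ne0$ by Step 1. So the image of $R_1$ contains a
nonzero tensor $e_w\otimes w$. Hence the determinant vanishes identically on this two-dimensional
image, and the image equals $f\otimes F$ for some $f\in E$. Thus $R_1=f\we Y$, where $Y\sub W$ is
three-dimensional and $Y\cap E=kf$. We have $F\not\sub Y$, since otherwise $\La^2Y\sub R$,
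contrary to primitivity.

Write $F=\lan u,w\ran$ and $Y=\lan f,w,z\ran$, and choose $y\notin W$. Then $f,w,z,u,y$ is a basis of
$V$. Also $E=\lan f,f'\ran$, where $f'$ has a nonzero $u$-coordinate. The space $R$ has a basis
$$u\we w,\quad f\we w,\quad f\we z,\quad f\we y+\beta,\quad f'\we y+\beta'$$
with $\beta,\beta'\in\La^2W$. Give $y$ weight $2$, $u$ weight $1$, and the other basis vectors weight
$0$. The last two initial forms are proportional to $f\we y$ and $u\we y$. The resulting graph is
bipartite, with $\{f,u\}$ as one side.

Suppose now that $\La^2E\sub R$. Since $R$ is spanned by decomposable bivectors, Step 2 shows that it
contains $e\we y$ and $e'\we y'$, where $e,e'$ is a basis of $E$ and $y,y'\notin W$. We may rescale
$y$ and add to it any vector of $E$, so we may assume that $y-y'\in F$. We have $y\ne y'$, since
otherwise $\La^2\lan e,e',y\ran\sub R$. Write $F=\lan y-y',z\ran$. Then $e,e',y,y',z$ is a basis of
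$V$, and $R$ has a basis
$$e\we e',\quad e\we y,\quad e'\we y',\quad (y-y')\we z,\quad f\we z+g\we(y-y')$$
with $f,g\in E$. If $f=0$, then four of these bivectors lie in $\La^2\lan e,e',y,y'\ran$, contrary to
primitivity. By symmetry we may assume that $f$ has a nonzero $e$-coordinate. Give $z$ weight $3$,
$e$ and $y'$ weight $1$, and $e'$ and $y$ weight $0$. The last two initial forms are proportional to
$y'\we z$ and $e\we z$. The resulting graph is bipartite, with $\{e,y'\}$ as one side.
\end{proof}

The proof of the next lemma adapts the classical use of focal points in the study of line
congruences of order one.

\begin{lem}\label{large}
Let $R$ be primitive and $n=\dim V\ge6$. Assume that for general $x\in V^*$ the kernel of $\iota_x$
on $R$ is spanned by a decomposable bivector $r(x)$, and that these bivectors span $R$. Then
$(\ast)$ holds.
\end{lem}

\begin{proof}
Let $Z\sub\Gr(2,V)\cap\P(R)$ be the closure of the set of supports of the $r(x)$. It is irreducible,
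and by primitivity its members span $V$. The incidence variety
$$I=\{(\Pi,x)\in Z\times V^*\ |\ x|_\Pi=0\}$$
is a vector bundle of rank $n-2$ over $Z$. The general fiber of $I\to V^*$ is a single point, so
$\dim Z=2$. Two general members of $Z$ intersect trivially. Indeed, otherwise all members would lie
in a three-dimensional space or contain a common nonzero vector. The first is excluded by $n\ge6$,
and the second by the dominance of $I\to V^*$.

Let $\Pi=\lan a,b\ran$ be a smooth point of $Z$. Choose a basis
$\theta_1,\theta_2\in\Hom(\Pi,V/\Pi)$ of the tangent space, and let $a_i,b_i\in V$ be lifts of
$\theta_i(a),\theta_i(b)$. Since $Z\sub\P(R)$, we have
\begin{equation}\label{tangent}
a\we b,\quad a_1\we b+a\we b_1,\quad a_2\we b+a\we b_2\ \in R .
\end{equation}
Regard $Q_\Pi=a_1b_2-a_2b_1\in\Sym^2(V/\Pi)$ as a quadratic form on $\Pi^\perp$. It vanishes at $x$
exactly when $x\circ\theta=0$ for some nonzero tangent vector $\theta$, that is, when $I\to V^*$ is
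not \'etale at $(\Pi,x)$. In this case \eqref{tangent} shows that the kernel of $\iota_x$ on $R$ has
dimension $\ge2$. Hence $Q_\Pi\ne0$ for general $\Pi$.

Consider the triples $(\Pi,\Pi',x)$, where $\Pi,\Pi'$ are smooth points of $Z$ with $\Pi\cap\Pi'=0$
and $x\in(\Pi+\Pi')^\perp$. They form an irreducible variety. If $I\to V^*$ were \'etale at both
$(\Pi,x)$ and $(\Pi',x)$, its general fiber would have at least two points. So
$Q_\Pi(x)Q_{\Pi'}(x)=0$ on this variety. By irreducibility and symmetry both factors vanish
identically. Thus, for general $\Pi$ and $\Pi'$,
\begin{equation}\label{focal}
Q_\Pi\ \text{ maps to zero in }\ \Sym^2\bigl(V/(\Pi+\Pi')\bigr).
\end{equation}

\smallskip

{\it Case 1: for general $\Pi$ the form $Q_\Pi$ is a product of two vectors of $V/\Pi$.}
By \eqref{focal} and irreducibility, one of the two factors lies in the image of every general
$\Pi'$. So there is a three-dimensional subspace $U\supset\Pi$ that meets every member of $Z$
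nontrivially. Applying this to two general members we get two such subspaces $U_1\ne U_2$. If every
member of $Z$ meets $U_1\cap U_2$ nontrivially, then $R\sub E\we V$ for any plane
$E\supset U_1\cap U_2$. Otherwise a general member is spanned by a vector of $U_1$ and a vector of
$U_2$. Then $R\sub U_1\we U_2$ and $V=U_1+U_2$. This sum is direct because $n\ge6$, so $R$ is
strongly free by Lemma \ref{cup}.

\smallskip

{\it Case 2: for general $\Pi$ the form $Q_\Pi$ has rank $3$ or $4$.}
Such a form has no isotropic hyperplane, so every isotropic subspace of codimension $2$ contains its
radical. By \eqref{focal}, the radical annihilates all general $\Pi'$, and hence is zero. So $n=6$,
and $a,b,a_1,b_1,a_2,b_2$ is a basis of $V$. The images of the general $\Pi'$ in $V/\Pi$ belong to one
of the two rulings
$$\lan sa_1+ta_2,\ sb_1+tb_2\ran,\qquad \lan sa_1+tb_1,\ sa_2+tb_2\ran,\qquad (s:t)\in\P^1 .$$
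They span $V/\Pi$, so they are dense in that ruling. Hence the image of $R$ in $\La^2(V/\Pi)$
contains
\begin{align*}
&a_1\we b_1,\quad a_2\we b_2,\quad a_1\we b_2+a_2\we b_1\qquad\text{(first ruling), or}\\
&a_1\we a_2,\quad b_1\we b_2,\quad a_1\we b_2+b_1\we a_2\qquad\text{(second ruling).}
\end{align*}
Lifts of these three bivectors, together with \eqref{tangent}, form a basis of $R$. Give $a,b$ weight
$0$, give $a_2,b_1$ weight $2$, and give $a_1,b_2$ weight $3$. The initial forms are $a\we b$,
$a_1\we b$, $a\we b_2$, $a_1\we b_2$, and the first two bivectors in the relevant line above. The graph
is bipartite: one side is $\{a,a_1,a_2\}$ for the first ruling and $\{a,a_1,b_1\}$ for the second.
So $R$ is strongly free by Lemmas \ref{cup} and \ref{initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuit}]
(b) By Lemma \ref{core}(b), the subspace $R_0\sub\La^2V_0$ satisfies the assumptions of Lemma
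\ref{small} or of Lemma \ref{large}. If $R$ is not strongly free, then neither is $R_0$. So
$R_0\sub E\we V_0$ for a plane $E\sub V_0$. Lemma \ref{cup} with $U=E$ forces $\La^2E\sub R_0$.
Then $E$ is an axis by Lemma \ref{axis}(b).

(a) Since $r(x)\in\La^2(\ker x)$, we have $n\ge5$. We argue by induction on $n$.

Let $n=5$. For general $x$ the support of $r(x)$ is $\ker x$, so $V_0=V$, and $R$ is primitive by
Lemma \ref{core}(a). Suppose that $R\sub E\we V$ for a plane $E$. Then for general $x$ the bivector
$r(x)$ lies in
$$(E\we V)\cap\La^2(\ker x)=(E\cap\ker x)\we\ker x$$
and has rank $\le2$, which is false. So $R$ is strongly free by Lemma \ref{small}.

Let $n\ge6$. Take a general $x\in\Omega$ and put $p_i=\iota_x\rho_i$. Then $p_i$ spans
$\Pi_i\cap\ker x$, and it lies in a sum of some of the planes $\Pi_j$ only if $\Pi_i$ does. There is an
index $i$ such that the image of $r(x)$ in $\La^2(V/kp_i)$ has rank $\ge4$. Indeed, if $r(x)$ has rank
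$\ge6$ then any $i$ will do. If it has rank $4$, choose $p_i$ outside its support; this is possible
because the $p_j$ span a space of dimension $n-1\ge5$.

Put $\overline V=V/kp_i$. We claim that the images $\bar\rho_j$, $j\ne i$, form a circuit in
$\overline V$. Let $i\notin J$ and $0<|J|<n-1$, and put $\Pi_J=\sum_{j\in J}\Pi_j$. Then
$\dim(\Pi_J+\Pi_i)\ge|J|+2$. So either $\dim\Pi_J\ge|J|+2$, or $\dim\Pi_J=|J|+1$ and
$p_i\notin\Pi_J$. In both cases the image of $\Pi_J$ has dimension $\ge|J|+1$, as claimed.

The covector $x$ descends to $\overline V$, and the vectors $\iota_x\bar\rho_j$ span its kernel. The
bivector attached to $x$ by the new circuit is the image of $r(x)$. So the new circuit has type
$\ge4$, and it is strongly free by induction.

Finally, identify $\overline V$ with a complement $W$ to $kp_i$. Give $p_i$ weight $0$ and a basis of
$W$ weight $1$. The initial forms of our sequence are $\bar\rho_j\in\La^2W$ for $j\ne i$, and
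$\rho_i=p_i\we\eta$ with $0\ne\eta\in W$. They are strongly free by Lemma \ref{reduction}, applied to
any covector not vanishing on $\eta$. It remains to use Lemma \ref{initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b). By \eqref{euler}, condition (b) says that $K$ vanishes in degrees $\le n$.
A linear relation among the $\rho_i$ is an element of $K$ of degree $2$. So (b) implies (c) by Lemma
\ref{axis}(a).

A terminal component $\{i\}$ has $\rho_i=0$. Hence, under either (c) or (d), every terminal component
$T$ gives a circuit of type $\ge2$ in $V_T$. Let $R_T$ be its span.

Assume (c), and suppose that $\sigma\we r_T=0$ for some nonzero $\sigma\in R_T$. Contracting with a
general $x$ we get $\iota_x\sigma\we r(x)=0$, where $\iota_x\sigma\ne0$. So $r(x)$ is decomposable
and its support contains $\iota_x\sigma$. Thus the circuit has type $2$, and
$\sigma\in R_T\cap\La^2V_0=R_0$ by Lemma \ref{core}(b). Since $\sigma\we R_0=0$, we get
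$\sigma\we\sigma=0$. So $\sigma$ is decomposable, and its support $E$ satisfies
$\La^2E\sub R_0\sub E\we V_0$. By Lemma \ref{axis}(b), $E$ is an axis. This contradiction proves (d).

Assume (d). Then every $R_T$ is strongly free. Indeed, otherwise Theorem \ref{circuit} gives a plane
$E$ with $\La^2E\sub R_T$ and $\La^2E\we r_T=0$. Distinct terminal components are disjoint, and
$H^{-1}-1$ is additive under free products of algebras. So $\bigoplus_TR_T$ is strongly free in the
tensor algebra of $W=\bigoplus_TV_T$. The set of the remaining indices in $\{1,\ldots,m\}$ contains
no closed subset. Now (a) follows from Lemmas \ref{laplace} and \ref{reduction}.
\end{proof}

This proof gives slightly more over a field that is not algebraically closed. If the $\rho_i$ are
linearly independent and (d) fails, then $\sigma$ can be chosen over the ground field. Hence there
is an axis defined over the ground field.

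\begin{proof}[Proof of Theorem \ref{density}]
We first reduce to random matrices by the usual Chebotarev argument (cf.\ \cite{L}). The linking
numbers depend on $g_j$ only through the root of unity $g_j^{(q_j-1)/p}$, that is, through a prime
$\mathfrak q_j$ of $\Q(\mu_p)$ above $q_j$. Changing this prime rescales the $j$-th column. This
amounts to rescaling $\xi_j$ and $\rho_j$, and does not affect strong freeness.

Fix $\mathfrak q_1,\ldots,\mathfrak q_{n-1}$. The last row of $(\ell_{ij})$ is given by the Frobenius
element of $\mathfrak q_n$ in the compositum of $\Q(\mu_p)$ with the degree $p$ subfields of
$\Q(\mu_{q_j})$, $j<n$. The last column is given by its Frobenius element in
$\Q(\mu_p,q_1^{1/p},\ldots,q_{n-1}^{1/p})$. Both extensions of $\Q(\mu_p)$ have group $\F_p^{n-1}$.
They are linearly disjoint, since $\Gal(\Q(\mu_p)/\Q)$ acts trivially on the first group and through
the cyclotomic character on the second. By Chebotarev's theorem and induction, $\delta_n$ is the
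probability that \eqref{koch} is not strongly free, when the $\ell_{ij}$, $i\ne j$, are independent
and uniform in $\F_p$.

Some row vanishes with probability $np^{1-n}+O(n^2p^{-2n})$. If no row vanishes and two of the
$\rho_i$ are proportional, then two rows $i,j$ have no nonzero entries besides $\ell_{ij}$ and
$\ell_{ji}$. This has probability $O(n^2p^{-2n})$.

Next we bound the probability that some combination $\sum c_i\rho_i$ over $\F_p$ with at least three
nonzero coefficients has rank $\le2$. Fix $c$, and let $I$ be the set of the $s$ indices with
$c_i\ne0$. The coefficient of $\xi_i\we\xi_j$ is $c_i\ell_{ij}-c_j\ell_{ji}$. So the combination is
uniformly distributed in $V_I\we V$, where $V_I=\lan\xi_i\ |\ i\in I\ran$. This space has dimension
$N_s=s(2n-s-1)/2$ and contains at most $p^{n+s}$ elements of rank $\le2$. The probability is therefore
at most
$$\sum_{s=3}^n(np)^sp^{n+s-N_s}=O(n^3p^{-2n}).$$
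Here the terms with $s\le6$ are estimated directly, and for $s\ge7$ we use $N_s\ge s(n-1)/2$.

Suppose that none of these three events occurs, but the sequence is not strongly free. Then the
$\rho_i$ are linearly independent, so there is an axis $E$ defined over $\F_p$. For each of the $p+1$
lines $\F_pe\sub E$ there is a vector $v\notin E$ over $\F_p$ such that
$D_e=\La^2E+\F_p\,e\we v$ lies in $R$. The planes $D_e$ are distinct and consist of bivectors of rank
$\le2$. Thus each element of $D_e$ involves at most two of the $\rho_i$. If $D_e$ as a whole involves
$u$ of them, then counting nonzero coefficients over the $p+1$ points of $\P(D_e)$ gives
$up\le2(p+1)$. So $u=2$, and $D_e$ is spanned by two of the $\rho_i$.

It follows that $\La^2E$, being the intersection of two such planes, is spanned by some $\rho_i$, and
that $\Pi_i=E$ meets at least $p+1\ge4$ other planes $\Pi_j$ nontrivially. At most one of these indices
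$j$ has $\xi_j\in\Pi_i$. For the others $\eta_j\in\lan\xi_j,\xi_i,\eta_i\ran$, which leaves at most
$p^2$ possibilities for the $j$-th row once the $i$-th row is given. Using two such indices, we see
that this last case has probability at most $n^3p^{6-2n}$.
\end{proof}

\noindent{\bf Final remarks.}

\noindent
{\bf 1.} The exponent $n+1$ in Theorem \ref{main}(b) is optimal. Let $n\ge3$, take distinct
$a_1,\ldots,a_n\in k$, and put $\ell_{ij}=a_j-a_i$. Set $e=\sum\xi_j$, $e'=\sum a_j\xi_j$ and
$E=\lan e,e'\ran$. Then $\eta_i=e'-a_ie$ and $\sum\rho_i=2e\we e'$. A relation $\sum c_i\rho_i=0$ gives
$c_i=-c_j$ for all $i\ne j$, so the $\rho_i$ are linearly independent. By Lemma \ref{axis}, $E$ is an
axis and the sequence is not strongly free.

We claim that $K$ vanishes in degrees $<n$. The map $\partial$ is injective on $B\otimes\La^2E$, and
$B$ is free over $\Sym E$. So it suffices to check that
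$$\Sym^dE\otimes(R/\La^2E)\to\Sym^{d+1}E\otimes V/E$$
is injective for $d+2<n$. If $\sum f_i\otimes\rho_i$ is in the kernel, then $f_i\eta_i=g+a_ih$ for some
forms $g,h$. The form $eg+e'h$ has degree $d+2<n$ and is divisible by all the $\eta_i$, so it is zero.
Hence all the $f_i$ are equal, and $\sum f_i\otimes\rho_i$ vanishes modulo $\La^2E$. For $n\le p$ this
matrix is the linking matrix of infinitely many sets of primes.

\noindent
{\bf 2.} For $m=n=4$, the proof of Lemma \ref{small} and Lemma \ref{axis} show that strong freeness is
equivalent to $\det(\rho_i\we\rho_j)\ne0$. This is another form of the criterion of \cite{BL}. If
$(\ell_{ij})$ is a symmetric $n\times n$ matrix with connected graph, then
$\rho_1,\ldots,\rho_{n-1}$ has no terminal components. So this sequence is strongly free, as was shown
in \cite{A2}.

\noindent
{\bf 3.} Theorem \ref{main} concerns the quadratic parts of the relations. When they are not strongly
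free, $G_S(p)$ may still have cohomological dimension $2$ because of higher terms, and we make no claim
about this case. Also, the questions in \cite{BL} are stated for arbitrary quadratic Lie polynomials.
Our proof uses the decomposability of the $\rho_i$ and does not address sequences that are not of Koch
type.

\end{document}
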